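\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}
\newtheorem{rmk}{Remark}
\renewcommand{\thelemma}{A\arabic{lemma}}
\def\E{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\R{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cL{\mathcal{L}}
\def\cT{\mathcal{T}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\logit}{logit}
\numberwithin{equation}{section}

\begin{document}
\title{\bf The Critical Threshold of Rejective Sampling and Rerandomization with up to Proportionally Many Covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rejective sampling and rerandomization redraw a sample or a treatment assignment until the Mahalanobis distance of $K$ covariates falls below a threshold. A smaller threshold gives better balance, and a basic question about these designs is how small it may be. We answer this question up to a constant factor when $K$ lies between a power and a small fraction of the number of units $N$. With equal groups and largest leverage $h$, the critical threshold has order $Kh\log(1/h)$. Above it, for arbitrary fixed covariates, the design can be carried out in polynomial time, and the difference in means keeps the root-$N$ rate up to a logarithm. Below it, carrying out the design is NP-hard, and there are populations for which the estimator loses this rate. When $K$ is proportional to $N$, the estimator can even be inconsistent. The algorithm allows any sampling fraction and so covers both stages of a survey experiment. The main tool is a dimension-free formula for the inverse covariance matrix of binary variables under a quadratic penalty.
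\end{abstract}

\section{Introduction}

Random sampling and random assignment balance covariates on average, but a single draw can be badly unbalanced. Rejective sampling (Fuller 2009) and rerandomization (Morgan and Rubin 2012) discard such draws. Yang, Qu and Li (2021) combined the two for survey experiments. Extending Li, Ding and Rubin (2018), they showed that precision improves as the thresholds at the two stages decrease. They nevertheless advised against very small thresholds, because acceptable draws become expensive to find and the remaining randomness may no longer protect the estimator. Their theory holds the thresholds and the number of covariates fixed, so it does not say where either problem begins.

Later work addresses each concern in part. Wang and Li (2022) let the threshold shrink and the number of covariates grow. They obtain the precision of perfect balance when, roughly, the number of covariates is of smaller order than the logarithm of the sample size. Krieger, Azriel and Kapelner (2019) and Zhu and Liu (2023) find balanced assignments quickly by switching pairs of units, but their output need not be uniform over the acceptable assignments. Lu, Zhang and Zhu (2026) combine Metropolis pair switches with a rejection step, which restores uniformity in the limit of many iterations. The hardness results we know of concern other problems, namely optimizing the covariance of a design (Zhang 2022) and sampling under coordinatewise constraints with restricted classes of algorithms (El Alaoui and Gamarnik 2024).

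This paper locates the point at which rerandomization breaks down. We define an explicit value $a_*$ from the number of covariates, their largest leverage and the sampling fraction. First, we show that for any covariates and any threshold above a constant multiple of $a_*$, a pair-switching algorithm reproduces the design in polynomial time. With equal groups, the difference in means then stays within a logarithmic factor of its usual accuracy. The number of covariates may be proportional to the number of units. Second, we show that both conclusions fail at a smaller constant multiple of $a_*$. Thus, in the worst case over covariates, the computational and statistical limits have the same order. Third, we prove a covariance formula for Ising models whose interaction may have any number of large negative eigenvalues. Neither its hypothesis nor its error depends on the dimension, and this is what gives the correct order with proportionally many covariates. All proofs are in the Supplementary Material.

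\section{Framework, Notation and Assumption}

\subsection{Covariate imbalance and rerandomization}

Consider $N$ units with fixed covariate vectors in $\R^K$, where $K\ge1$. We select $n$ of them, either as a sample or as a treatment group, with $1\le n<N$ and $f=n/N$. A selection is an element of $\Omega=\{z\in\{0,1\}^N:\sum_iz_i=n\}$. Let $X$ be the $N\times K$ matrix of centered covariates, assumed to have rank $K$. Let $H=X(X^\top X)^{-1}X^\top$, and let $h=\max_iH_{ii}$ be the largest leverage. The Mahalanobis distance between the selected units and the population equals that between the selected and unselected units. Both are
\[
M(z)=z^\top Hz/\sigma^2,\qquad \sigma^2=f(1-f)N/(N-1).
\]
We have $M\le N-1$, and $M$ has mean $K$ under the uniform distribution on $\Omega$. Given a threshold $a>0$, rejective sampling and rerandomization draw $z$ uniformly from
\[
\cA=\{z\in\Omega:M(z)\le a\}.
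\]
We use the word rerandomization for both.

\subsection{Potential outcomes}

When $z$ is a treatment assignment, unit $i$ has fixed potential outcomes $Y_i(1)$ and $Y_i(0)$. Let $\tau$ be the average of $Y_i(1)-Y_i(0)$, and let $\hat\tau$ be the difference between the observed group means. Our statements about $\hat\tau$ assume $n=N/2$. In that case
\[
\hat\tau-\tau=u^\top z,\qquad u_i=2N^{-1}\{Y_i(1)+Y_i(0)-\bar Y(1)-\bar Y(0)\}.
\]
Under complete randomization, $\hat\tau$ has variance $V=\sigma^2|u|^2$, and the covariates explain the proportion $R^2=|Hu|^2/|u|^2$ of it.

Throughout, $|\cdot|$ is the Euclidean norm, $\|\cdot\|$ is the operator norm, and $\preceq$ is the positive semidefinite order. Unless stated otherwise, $c$ and $C$ are positive universal constants that may change from line to line.

\subsection{The critical threshold}

Define
\[
a_*=\frac{Kh\log(e/h)}{f(1-f)}.
\]

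\begin{condition}\label{cond}
The threshold satisfies $a\ge C_0a_*$, where $C_0$ is a sufficiently large universal constant.
\end{condition}

Condition \ref{cond} imposes no model or moment assumption. The leverages have average $K/N$. If the largest is comparable to the average and $f\le1/2$, then $a_*/K$ has order $(K/n)\log(eN/K)$. For example, with equal groups and $K=\alpha N$, the imbalance may be cut to a fraction of order $\alpha\log(1/\alpha)$ of its usual size. For comparison, the chi-square approximation suggests that plain redrawing needs $e^{cK}$ attempts merely to halve it.

\section{Rerandomization above the Critical Threshold}

\subsection{A polynomial-time implementation}

For $\beta\ge0$, let $\mu_\beta$ be the distribution on $\Omega$ proportional to $\exp\{-\beta M(z)/2\}$. The procedure below follows the plan of Lu, Zhang and Zhu (2026), with $\mu_\beta$ in place of their stationary distribution, which is a power of $M$.
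\begin{enumerate}[label=(S\arabic*),itemsep=0ex]
\item Draw $\beta$ uniformly from the multiples of $1/K$ in $[0,6K/a]$.
\item Draw $z$ uniformly from $\Omega$ until $M(z)\le2K$.
\item Repeat the following step $t$ times. Form $z'$ by switching a uniformly chosen selected unit with a uniformly chosen unselected unit, and replace $z$ by $z'$ with probability $\frac12\min\{1,\mu_\beta(z')/\mu_\beta(z)\}$.
\item If $M(z)\le a$, output $z$ with probability $\exp[-\beta\{a-M(z)\}/2]$. If there is no output, go back to (S1).
\end{enumerate}

\begin{theorem}\label{thm:alg}
Under Condition \ref{cond}, $\cA$ is nonempty. For $\eps\in(0,1)$, take $t=\lceil CN^{5/4}\{N+\log(1/\eps)\}\rceil$. Then each $z\in\cA$ is output with probability between $(1-\eps)/|\cA|$ and $(1+\eps)/|\cA|$. The expected total number of steps is $O(N^{7/2}\{N+\log(1/\eps)\})$.
\end{theorem}

Once the covariates are standardized, a step costs $O(K)$ arithmetic operations. The error is relative and holds for every assignment, and $\eps=2^{-N}$ costs only a constant factor more than a fixed $\eps$. Applying the theorem twice gives the two-stage design of Yang, Qu and Li (2021).

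\begin{corollary}
Suppose that Condition \ref{cond} holds at the sampling stage of a survey experiment and, for every acceptable sample, at the assignment stage. Then a sample and an assignment can be drawn in expected polynomial time, with all probabilities within factors $(1\pm\eps)^2$ of those under the two-stage rerandomized design.
\end{corollary}

Repeated runs also supply the reference draws for a Fisher randomization test.

\subsection{Precision of the difference in means}

\begin{theorem}\label{thm:stat}
Suppose that $n=N/2$ and Condition \ref{cond} holds. The following statements hold for all potential outcomes with $V>0$.
\begin{enumerate}[label=(\roman*),itemsep=0ex]
\item Under rerandomization, $\Pr(|\hat\tau-\tau|>xV^{1/2})\le CN^{5/4}e^{-x^2/16}$ for every $x>0$.
\item Under $\mu_\beta$ with $0<\beta\le6K/a$, the estimator $\hat\tau$ is unbiased, and
\[
\Var(\hat\tau)\le\{1+C(\beta h+N^{-1})\}\Big(1-\frac{\beta}{1+\beta}R^2\Big)V.
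\]
\end{enumerate}
\end{theorem}

By part (i), the error is $O_{\Pr}\{(V\log N)^{1/2}\}$, however the outcomes depend on the covariates. Part (ii) concerns the design that fixes $\beta$ and omits (S4). This design is rerandomization with a random threshold, because $e^{-\beta M/2}$ is a mixture of indicators of the events $\{M\le a'\}$. The bound is a finite-sample analogue of the variance formula of Morgan and Rubin (2012), and it allows $K$ to be proportional to $N$.

\section{Rerandomization below the Critical Threshold}

\subsection{Hardness and inconsistency}

We consider two kinds of growth regime. In a polynomial regime, $K_N=N^\gamma$ for a fixed $\gamma\in(0,1)$. In a proportional regime, $K_N=\alpha N$ for a fixed positive $\alpha$ below a universal constant, and we set $\gamma=1$. A population belongs to a regime if $N$ is even, the covariates are rational, $K_N/2\le K\le2K_N$, and $h\le2K/N$.

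\begin{theorem}\label{thm:hard}
Fix a regime and let $n=N/2$.
\begin{enumerate}[label=(\roman*),itemsep=0ex]
\item Suppose that a randomized polynomial-time algorithm samples within total variation distance $1/2$ of the uniform distribution on $\cA$, for every population in the regime and every $a\ge\gamma a_*/400$ with $\cA\ne\emptyset$. Then $\mathrm{NP}=\mathrm{RP}$.
\item There is a sequence of populations in the regime, with thresholds $a\ge\gamma a_*/400$, outcomes $Y_i(1)=Y_i(0)\in[-1,1]$ and $V>0$, such that under rerandomization
\[
\Pr(|\hat\tau-\tau|\ge K^{1/3}V^{1/2})\to1\qquad(N\to\infty).
\]
In a proportional regime, $|\hat\tau-\tau|$ exceeds a positive constant with probability tending to one.
\end{enumerate}
\end{theorem}

Theorems \ref{thm:alg}--\ref{thm:hard} show that $a_*$ has the right order in every regime. With equal groups and comparable leverages, this order is $(K^2/N)\log(N/K)$. The failure is not caused by outlying units, since no leverage exceeds twice the average.

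\begin{rmk}
Theorem \ref{thm:hard} is about the uniform distribution on $\cA$. It does not restrict other balanced designs, such as the cube method (Deville and Till\'e 2004) or the Gram--Schmidt walk (Harshaw et al.\ 2024).
\end{rmk}

\subsection{An illustration}

A simplified form of the construction explains the logarithm informally. Split the units into strata of odd size $m$, and balance all contrasts between strata except one. Then $h\approx1/m$. The treated-minus-control count of each stratum is an odd integer. The criterion keeps these counts within about $(ma/K)^{1/2}$ of a pattern determined by the omitted contrast. Patterns that sit at odd integers are easier to match, and this is worth about $\exp\{-\pi^2ma/(2K)\}$ in log probability per stratum. Moving the pattern from $0$ to $\pm1$ costs about $1/(2m)$ per stratum. Once $a$ is below a multiple of $K(\log m)/m$, the gain exceeds the cost, and nearly all acceptable assignments are badly unbalanced on the omitted contrast. With several omitted contrasts, their signs can encode a satisfiability problem.

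\section{A Dimension-Free Covariance Formula}

Let $A$ be a positive semidefinite $d\times d$ matrix and let $\theta\in\R^d$. Consider the Ising model
\begin{equation}\label{eq:ising}
\nu(z)\propto\exp(\theta^\top z-z^\top Az/2),\qquad z\in\{0,1\}^d.
\end{equation}
Let $\Sigma$ be its covariance matrix and $D$ the diagonal part of $\Sigma$.

\begin{theorem}\label{thm:ising}
Let $\delta=\max_iA_{ii}$. If $\delta\log(2+\|A\|)\le c$, then for every $d$ and $\theta$,
\[
A+(1-C\delta)D^{-1}\preceq\Sigma^{-1}\preceq A+(1+C\delta)D^{-1}.
\]
Moreover, every function $\phi$ satisfies $\Var(\phi)\le(ed)^{C\delta}\sum_i\E\Var(\phi\mid z_{-i})$.
\end{theorem}

For independent Gaussian variables, a quadratic penalty adds exactly $A$ to the precision matrix. The theorem gives the binary counterpart. Its logarithm cannot be dropped. Otherwise our proof would give Theorem \ref{thm:stat}(i) without the logarithm in $a_*$, contradicting Theorem \ref{thm:hard}(ii).

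The mixing results of Bauerschmidt and Bodineau (2019) and Eldan, Koehler and Zeitouni (2022) bound the width of the spectrum of $A$ by a constant. Koehler, Lee and Risteski (2022) give a sampler that allows a bounded number of outlying eigenvalues. Mikulincer and Sohn (2025) prove the closest earlier covariance approximation, for $A$ of rank one. Wang (2026) and Guo, Spielman and Zhang (2026) give mixing criteria that go beyond spectral width, and the latter paper uses an Ising model for vector balancing.

Our proof is an induction on the strength of the interaction. Its starting point, for which we claim no novelty, is a discrete Bochner inequality in the style of Boudou et al.\ (2006) and is akin to those recent criteria. Two steps then alternate. A conditioning step doubles the admissible interaction but enlarges the error. It adapts the trickle-down method (Oppenheim 2018; Anari, Koehler and Vuong 2024), with weights that remove the dependence on $d$. A smoothing step then shrinks the error again, at the price of a factor $1+O(\delta)$ in $A$. It combines a Gaussian observation, as in stochastic localization (Chen and Eldan 2022), with an imaginary Gaussian field of Hubbard--Stratonovich type. About $\log\|A\|$ rounds are needed, which explains the hypothesis.

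\section{Conclusion}

For rerandomization with many covariates, a threshold of order $a_*$ separates a range in which the design is always feasible and robust from a range in which it can be neither. Our results identify this order and not a numerical rule, since the proof gives a very large $C_0$. Theorem \ref{thm:hard} is a worst-case statement, and particular covariates may allow smaller thresholds. We have not determined the best constant, whether the logarithmic loss in Theorem \ref{thm:stat}(i) is needed, or the limiting distribution of $\hat\tau$ when $K$ is proportional to $N$.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=0pt}
\item Anari, N., Koehler, F. and Vuong, T.-D. (2024). Trickle-down in localization schemes and applications. \emph{STOC}.
\item Anari, N., Liu, K. and Oveis Gharan, S. (2020). Spectral independence in high-dimensional expanders and applications to the hardcore model. \emph{FOCS}.
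\item Bakry, D., Gentil, I. and Ledoux, M. (2014). \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer.
\item Bauerschmidt, R. and Bodineau, T. (2019). A very simple proof of the LSI for high temperature spin systems. \emph{J. Funct. Anal.} 276.
\item Boudou, A.-S., Caputo, P., Dai Pra, P. and Posta, G. (2006). Spectral gap estimates for interacting particle systems via a Bochner-type identity. \emph{J. Funct. Anal.} 232.
\item Chen, Y. and Eldan, R. (2022). Localization schemes: a framework for proving mixing bounds for Markov chains. \emph{FOCS}.
\item Deville, J.-C. and Till\'e, Y. (2004). Efficient balanced sampling: the cube method. \emph{Biometrika} 91.
\item El Alaoui, A. and Gamarnik, D. (2024). Hardness of sampling solutions from the symmetric binary perceptron. arXiv:2407.16627.
\item Eldan, R., Koehler, F. and Zeitouni, O. (2022). A spectral condition for spectral gap: fast mixing in high-temperature Ising models. \emph{Probab. Theory Related Fields} 182.
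\item Fradelizi, M. (1997). Sections of convex bodies through their centroid. \emph{Arch. Math.} 69.
\item Fuller, W. A. (2009). Some design properties of a rejective sampling procedure. \emph{Biometrika} 96.
\item Guo, H., Spielman, D. A. and Zhang, X. (2026). Subgaussian vector balancing by an Ising model. arXiv:2610.18639.
\item Harshaw, C., S\"avje, F., Spielman, D. A. and Zhang, P. (2024). Balancing covariates in randomized experiments with the Gram--Schmidt walk design. \emph{J. Amer. Statist. Assoc.} 119.
\item Helffer, B. and Sj\"ostrand, J. (1994). On the correlation for Kac-like models in the convex case. \emph{J. Stat. Phys.} 74.
\item Koehler, F., Lee, H. and Risteski, A. (2022). Sampling approximately low-rank Ising models: MCMC meets variational methods. arXiv:2202.08907.
\item Krieger, A. M., Azriel, D. and Kapelner, A. (2019). Nearly random designs with greatly improved balance. \emph{Biometrika} 106.
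\item Li, X., Ding, P. and Rubin, D. B. (2018). Asymptotic theory of rerandomization in treatment--control experiments. \emph{Proc. Natl. Acad. Sci.} 115.
\item Lu, J., Zhang, T. and Zhu, K. (2026). Fast rerandomization for balancing covariates in randomized experiments: a Metropolis--Hastings framework. arXiv:2602.07613.
\item Mikulincer, D. and Sohn, Y. (2025). Fast mixing in Ising models with a negative spectral outlier via Gaussian approximation. arXiv:2512.22803.
\item Morgan, K. L. and Rubin, D. B. (2012). Rerandomization to improve covariate balance in experiments. \emph{Ann. Statist.} 40.
\item Oppenheim, I. (2018). Local spectral expansion approach to high dimensional expanders, part I. \emph{Discrete Comput. Geom.} 59.
\item Schaefer, T. J. (1978). The complexity of satisfiability problems. \emph{STOC}.
\item Wang, S. (2026). Optimal mixing of Glauber dynamics for the Sherrington--Kirkpatrick model at $\beta<1/2$. arXiv:2608.22159.
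\item Wang, Y. and Li, X. (2022). Rerandomization with diminishing covariate imbalance and diverging number of covariates. \emph{Ann. Statist.} 50.
\item Yang, Z., Qu, T. and Li, X. (2021). Rejective sampling, rerandomization and regression adjustment in survey experiments. arXiv:2109.09930.
\item Zhang, P. (2022). Hardness results for minimizing the covariance of randomly signed sum of vectors. arXiv:2211.14658.
\item Zhu, K. and Liu, H. (2023). Pair-switching rerandomization. \emph{Biometrics} 79.
\end{list}}

\newpage
\setcounter{section}{0}
\renewcommand{\thesection}{A\arabic{section}}
\begin{center}\bf\LARGE Supplementary Material\end{center}

Appendix \ref{app:ising} proves Theorem \ref{thm:ising}. Appendix \ref{app:above} uses it to prove Theorems \ref{thm:alg} and \ref{thm:stat}. Appendix \ref{app:below} proves Theorem \ref{thm:hard} and can be read independently. Auxiliary notation is local to each appendix.

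\section{The covariance formula}\label{app:ising}

\subsection{Lemmas}

Under \eqref{eq:ising}, write $p_i=\E z_i$, $D_i=p_i(1-p_i)$ and $P=\Sigma^{-1}$. Let
\[
\pi_i=\Pr(z_i=1\mid z_{-i}),\qquad v_i=\pi_i(1-\pi_i),\qquad F_i=\E(1/v_i).
\]
A subscript $-i$ deletes coordinate $i$. Conditioning on some coordinates gives a model of the same form, with a principal submatrix of $A$ and a different $\theta$.

Let $\Delta(A)$ be the infimum of the $\eps$ such that
\[
(1-\eps)D^{-1}\preceq P-A\preceq(1+\eps)D^{-1}
\]
holds for every $\theta$, both for $A$ and for each of its principal submatrices. Let $W$ have off-diagonal entries $A_{ij}^2$ and zero diagonal. Let $\Delta(\delta,\rho)$ be the supremum of $\Delta(A)$ over positive semidefinite matrices of any size with $\max_iA_{ii}\le\delta$ and $\|W\|\le\rho$. In the lemmas, $\delta$ is any upper bound for the diagonal of $A$.

\begin{lemma}\label{lem:diag}
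We always have $1/D_i\le P_{ii}\le F_i$. If all models with matrix $A_{-i}$ have precision matrix $\succeq A_{-i}$, then also $F_i\le e^{2\delta}/D_i$.
\end{lemma}

\begin{lemma}\label{lem:base}
$\Delta(1/8,1/8)\le1/2$.
\end{lemma}

\begin{lemma}\label{lem:cond}
Let $\eps_0=e^{-36}/4$. If $3\delta\le\eps_0$, $36\delta^2\le\rho$ and $\Delta(\delta,\rho/2)\le\eps_0$, then $\Delta(\delta,\rho)\le1/2$.
\end{lemma}

\begin{lemma}\label{lem:smooth}
If $0<\kappa\le1$, $\delta\le c\kappa$ and $\Delta((1+\kappa)A)\le1/2$, then $\Delta(A)\le C\delta/\kappa$.
\end{lemma}

We use two elementary facts. First, for $A=B^\top B$ and positive definite $\Theta$,
\begin{equation}\label{eq:dual}
u^\top(A+\Theta^{-1})^{-1}u=\min_y\{|y|^2+(u-B^\top y)^\top\Theta(u-B^\top y)\}.
\end{equation}
In particular, $(A+\Theta^{-1})^{-1}$ is increasing and concave in $\Theta$. Second, if $P\succeq B^\top B$ for every $\theta$, then for every $\theta$ and every vector $b$,
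\begin{equation}\label{eq:subg}
\Cov(Bz)\preceq I,\qquad \E\exp\{b^\top B(z-p)\}\le e^{|b|^2/2}.
\end{equation}
The second bound follows from the first because exponential tilting changes only $\theta$.

We also use two published results about a density $e^{-U}$ with $U$ smooth and $I\preceq\nabla^2U\preceq2I$. Every $\ell$-Lipschitz function $\phi$ satisfies $\E e^{\phi-\E\phi}\le e^{\ell^2/2}$ (Bakry, Gentil and Ledoux 2014, Chapter 5). Next, let $\cL=-\sum_j\partial_j^2+\nabla U\cdot\nabla$, acting coordinatewise on vector fields. This operator is nonnegative and self-adjoint, and $e^{-t\cL}$ is a Markov semigroup. With $\langle x,y\rangle=\E(x^\top y)$, the formula of Helffer and Sj\"ostrand (1994) states that
\begin{equation}\label{eq:HS}
\Cov(\phi,\phi')=\langle\nabla\phi,(\cL+\nabla^2U)^{-1}\nabla\phi'\rangle
\end{equation}
whenever the functions and their gradients are square integrable.

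\subsection{Proofs of the lemmas}

\begin{proof}[Proof of Lemma \ref{lem:diag}]
The residual variance of the linear regression of $z_i$ on $z_{-i}$ is $1/P_{ii}$. It lies between $\E v_i$ and $D_i$, and $1/\E v_i\le F_i$. This gives the first claim.

Let $O=\pi_i/(1-\pi_i)$, let $\E_0$ denote expectation given $z_i=0$, and put $o=\E_0O=p_i/(1-p_i)$. Write $A=B^\top B$, where $B$ has columns $b_j$. Up to a constant, $\log O=-b_i^\top\sum_{j\ne i}b_jz_j$. By \eqref{eq:subg} and Jensen's inequality, $\E_0O^2\le e^{2\delta}o^2$ and $\E_0O^{-1}\le e^{\delta}/o$. The law of $z_{-i}$ has density $(1+O)/(1+o)$ with respect to its law given $z_i=0$. Therefore
\[
F_i=\frac{\E_0(O^{-1}+3+3O+O^2)}{1+o}\le e^{2\delta}\frac{(1+o)^2}{o}=\frac{e^{2\delta}}{D_i}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:base}]
First, we bound $P$ from below. Let $z^i$ be $z$ with coordinate $i$ flipped. Put $c_i=\{\nu(z^i)/\nu(z)\}^{1/2}$ and $\nabla_i\phi=\phi(z^i)-\phi(z)$. The generator $L\phi=\sum_ic_i\nabla_i\phi$ is reversible and irreducible, so for any $u$ we can solve $-L\phi=u^\top(z-p)$. Let $X_i=c_i(1-2z_i)\nabla_i\phi/2$ and $x=\E X$. Reversibility gives $\Var(u^\top z)=u^\top x$, and hence
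\[
\Var(u^\top z)=2u^\top x-\E(L\phi)^2.
\]
Fix $i\ne j$ and the other coordinates, and put $t=(1-2z_i)(1-2z_j)A_{ij}/4$. If $g$ is the geometric mean of the four values of $\nu$, then $\nu(z)c_ic_j=ge^t$. Thus $\nu(z)c_ic_j(1-\tanh t)=g/\cosh t$ is the same at all four points. The sum of $\nabla_i\phi\nabla_j\phi$ over these points is $(\nabla_i\nabla_j\phi)^2\ge0$. It follows that
\[
\E(c_ic_j\nabla_i\phi\nabla_j\phi)\ge4\tanh(A_{ij}/4)\,\E(X_iX_j).
\]
Since $|4\tanh(A_{ij}/4)-A_{ij}|\le W_{ij}$, summing and applying Jensen's inequality give
\[
\E(L\phi)^2\ge x^\top Ax+(4-\delta-\|W\|)\E|X|^2.
\]
Given $z_{-i}$, the factor $(1-2z_i)\nabla_i\phi$ is constant, and $c_i$ has mean $2v_i^{1/2}$ and second moment $1$. So $x_i^2\le4D_i\E X_i^2$ by the Cauchy--Schwarz inequality. Maximizing the resulting bound on $\Var(u^\top z)$ over $x$ shows that $P\succeq A+(15/16)D^{-1}$.

Second, we bound $P$ from above. The scores $s_i=(z_i-\pi_i)/v_i$ satisfy $\Cov(s,z)=I$, so $P\preceq\Cov(s)$. We have $\E s_i^2=F_i$. For $i\ne j$, summing over the four values of $(z_i,z_j)$ gives
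\[
\E(s_is_j)=(e^{A_{ij}}-1)\Pr(z_i=z_j)+(1-e^{-A_{ij}})\Pr(z_i\ne z_j),
\]
which is within $W_{ij}$ of $A_{ij}$. By Lemma \ref{lem:diag}, $P\preceq A+\diag(F_i)+I/8\preceq A+(3/2)D^{-1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cond}]
Let $\|W\|\le\rho$. The Perron--Frobenius theorem, applied to each irreducible block, gives a positive vector $w$ with $Ww\le\rho w$. Put $t_{jk}=W_{jk}w_k/(\rho w_j)$, so that $\sum_kt_{jk}\le1$. For a set $S$ of coordinates and $j\in S$, define
\[
\eps_j(S)=\eps_0\prod_{k\in S}(1+36t_{jk})\in[\eps_0,1/4].
\]
We prove by induction on $|S|$ that every model with matrix $A_S$ satisfies
\begin{equation}\label{eq:ind}
\diag[\{1-\eps_j(S)\}/D_j]\preceq P-A_S\preceq\diag[\{1+\eps_j(S)\}F_j].
\end{equation}
Together with Lemma \ref{lem:diag}, this implies the result. If $\|W_S\|\le\rho/2$, then \eqref{eq:ind} holds by assumption. So suppose that $\|W_S\|>\rho/2$ and that \eqref{eq:ind} holds for smaller sets.

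First, we bound the principal submatrices of $P$. Because $z_k$ is binary, $\E(z\mid z_k)$ is linear in $z_k$. The Schur complement formula therefore gives
\[
(P_{-k})^{-1}=\E\Cov(z_{-k}\mid z_k).
\]
Apply the induction hypothesis to the two conditional laws. For the lower bound, use the concavity in \eqref{eq:dual} and $\E\Var(z_j\mid z_k)\le D_j$. For the upper bound, use the convexity of matrix inversion and the fact that the conditional values of $F_j$ average to $F_j$. We obtain
\[
\diag[\{1-\eps_j(S\setminus k)\}/D_j]\preceq(P-A_S)_{-k}\preceq\diag[\{1+\eps_j(S\setminus k)\}F_j].
\]
To treat both sides together, take either $Y=P-A_S-D^{-1}$ and $\omega_j=1/D_j$, or $Y=\diag(F_j)-P+A_S$ and $\omega_j=F_j$. In both cases
\[
Y_{-k}+\diag\{\eps_j(S\setminus k)\omega_j\}\succeq0,\qquad Y_{kk}\le3\delta\omega_k\le\eps_0\omega_k,
\]
where the bound on $Y_{kk}$ comes from Lemma \ref{lem:diag}.

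Second, suppose that \eqref{eq:ind} fails. Then, in one of the two cases and for some $\lambda>1$, the matrix $Y+\lambda\diag\{\eps_j(S)\omega_j\}$ is positive semidefinite and has a null vector $y\ne0$. Put $x_j=\eps_j(S)\omega_jy_j^2$. The quadratic form of this matrix at $y-y_ke_k$ equals $y_k^2$ times its $k$th diagonal entry. Hence, for each $k\in S$,
\[
\sum_{j\ne k}\{\lambda\eps_j(S)-\eps_j(S\setminus k)\}\omega_jy_j^2\le2\lambda x_k.
\]
The coefficients on the left are positive, so every $x_k$ is positive. With $U_{jk}=36t_{jk}/(1+36t_{jk})$, the inequality also gives $\sum_jU_{jk}x_j\le2x_k$. For any vector $q$, the arithmetic--geometric mean inequality yields
\[
\sum_{j,k\in S}(U_{jk}U_{kj})^{1/2}|q_jq_k|\le\sum_{j,k\in S}U_{jk}\frac{x_j}{x_k}q_k^2\le2|q|^2.
\]
Now $t_{jk}t_{kj}=(W_{jk}/\rho)^2\le36^{-2}$. One of the two factors is thus at most $1/36$, and the other is at most $1$. So $(U_{jk}U_{kj})^{1/2}\ge36W_{jk}/(\rho\sqrt{74})\ge4W_{jk}/\rho$. This gives $\|W_S\|\le\rho/2$, a contradiction.
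\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:smooth}]
The hypothesis passes to principal submatrices, so it suffices to treat $A$ itself. Replacing $z_i$ by $1-z_i$ changes $\theta$ and the signs of a row and column of $A$ and $\Sigma$. We may therefore assume that all $p_i\le1/2$. Put $\eta=\delta/\kappa$. Write $(1+\kappa)A=B^\top B$, so that the columns of $B$ satisfy $|b_i|^2\le2\delta$. In this proof, variances and covariances of complex variables are taken \emph{without} conjugation.

\emph{Step 1: auxiliary variables.} Let $G$ and $G'$ be standard Gaussian vectors, independent of each other and of $z$. Define
\[
\xi=\frac{\sqrt\kappa}{1+\kappa}Bz+\frac{G}{\sqrt{1+\kappa}},\qquad s=-\kappa^{-1/2}B^\top(\xi+\mathrm{i}G').
\]
Then $s+Az$ is a centered complex Gaussian vector with covariance $-A$, independent of $z$. Given $\xi$, the vector $z$ follows \eqref{eq:ising} with matrix $B^\top B$ and linear term $\theta+\sqrt\kappa B^\top\xi$. Denote the conditional moments by $p_i(\xi)$, $D(\xi)$ and $\Sigma(\xi)$. By hypothesis, $\Theta=\{\Sigma(\xi)^{-1}-B^\top B\}^{-1}$ lies between $\frac23D(\xi)$ and $2D(\xi)$. For $Q=I-B\Sigma(\xi)B^\top$, the Woodbury identity gives
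\begin{equation}\label{eq:Q}
Q=(I+B\Theta B^\top)^{-1},\qquad B\Sigma(\xi)=QB\Theta,\qquad B^\top QB\preceq\Theta^{-1}.
\end{equation}
The negative log density of $(\xi,G')$ has block diagonal Hessian with blocks $I+\kappa Q$ and $I$. So Lipschitz concentration and \eqref{eq:HS} apply to this pair.

\emph{Step 2: an orthogonality relation.} For $x\in\{0,1\}^d$ and $u\in\R^d$,
\[
\E\{1(z=x)e^{u^\top s}\}\propto\exp\{\theta^\top x-(x+u)^\top A(x+u)/2\},
\]
with a constant free of $x$ and $u$. Raising $x_i$ from $0$ to $1$ thus has the same effect as inserting the factor $e^{\theta_i+s_i}$. Define
\[
\psi_i=s_i+\theta_i-\logit p_i,\qquad \zeta_i=(1-p_i)z_i-p_i(1-z_i)e^{\psi_i}.
\]
It follows that
\begin{equation}\label{eq:null}
\E(\zeta_i\phi)=0
\end{equation}
whenever $\phi$ is a function of $z_{-i}$ times $e^{u^\top s}$. Differentiating in $u$ allows polynomial factors in $s$ as well. With $\alpha_i=p_i(e^{\psi_i}-1)$, we have the decomposition
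\begin{equation}\label{eq:decomp}
z_i-p_i-D_i\psi_i=\zeta_i+r_i,\qquad r_i=(1-z_i)\alpha_i-D_i\psi_i.
\end{equation}

\emph{Step 3: moments.} The gradient of $\logit p_i(\xi)$ is $\sqrt\kappa\{\E(Bz\mid\xi,z_i=1)-\E(Bz\mid\xi,z_i=0)\}$. The two conditional laws of $z_{-i}$ differ by the tilt $\exp(-b_i^\top\sum_{j\ne i}b_jz_j)$. Integrating along this tilt shows that the expression in braces is $(I-\Gamma)b_i$, where $\Gamma$ is an average of covariance matrices of $\sum_{j\ne i}b_jz_j$. By \eqref{eq:subg}, $0\preceq\Gamma\preceq I$. Hence $\log p_i(\xi)$ and $\log\{1-p_i(\xi)\}$ are $\sqrt{2\eta}$-Lipschitz. So are the real and imaginary parts of $\psi_i$.

We have $\E p_i(\xi)=p_i$. Also, \eqref{eq:null} with $\phi=1$ gives $\E(e^{\psi_i}\mid z_i=0)=1$, where $\Pr(z_i=0)\ge1/2$. By concentration, the real number $\E\psi_i$ is therefore $O(\sqrt\eta)$, and each of
\[
e^{\psi_i},\qquad\{p_i(\xi)/p_i\}^{\pm1},\qquad[\{1-p_i(\xi)\}/(1-p_i)]^{\pm1}
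\]
is within $C\sqrt\eta$ of $1$ in $L^8$. Putting $\gamma_i=p_i\{1-p_i(\xi)\}e^{\psi_i}-D_i$, we obtain
\begin{equation}\label{eq:mom}
\|\alpha_i\|_{L^4}+\|\gamma_i\|_{L^4}+\|p_i(\xi)-p_i\|_{L^4}\le C\sqrt\eta D_i,\qquad\|\{D_i(\xi)/D_i\}^{\pm1}\|_{L^2}\le C.
\end{equation}

\emph{Step 4: the remainder.} We show that every real vector $w$ satisfies
\begin{equation}\label{eq:rem}
|\Var(w^\top r)|\le C\eta\,w^\top Dw.
\end{equation}
Write $w\alpha$ and $w\gamma$ for coordinatewise products. Given $(\xi,G')$, the variance of $w^\top r$ is $(w\alpha)^\top\Sigma(\xi)(w\alpha)$. Its modulus is at most $2\sum_iw_i^2|\alpha_i|^2D_i(\xi)$, whose mean is at most $C\eta\,w^\top Dw$ by \eqref{eq:mom}.

It remains to treat $\bar r=\E(w^\top r\mid\xi,G')$. Its gradients in $\xi$ and $G'$ are $g+q$ and $\mathrm{i}g$, where
\[
g=-\kappa^{-1/2}B(w\gamma),\qquad q=-\sqrt\kappa\,B\Sigma(\xi)(w\alpha).
\]
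Let $\cT=(I+\cL)^{-1}$. This is an average of the semigroup and hence a contraction on $L^2$ and $L^4$. Let $S$ be multiplication by $(\kappa Q)^{1/2}$, and let $Y=S\cT S$, so that $0\preceq Y\preceq I$. By \eqref{eq:Q}, $q=S\tilde q$ with $\tilde q=-Q^{1/2}B\Theta(w\alpha)$. Put $\tilde g=S\cT g=-Q^{1/2}B(w\cT\gamma)$. By \eqref{eq:Q} again,
\[
|\tilde q|^2\le2\sum_iw_i^2|\alpha_i|^2D_i(\xi),\qquad|\tilde g|^2\le\frac32\sum_i\frac{w_i^2|\cT\gamma_i|^2}{D_i(\xi)}.
\]
Both have mean at most $C\eta\,w^\top Dw$ by \eqref{eq:mom}. Now use \eqref{eq:HS} and the identity $(I+\cL+S^2)^{-1}=\cT-\cT S(I+Y)^{-1}S\cT$. The term $\langle g,\cT g\rangle$, which can be large, cancels:
\begin{align*}
\Var(\bar r)&=\langle g+q,(I+\cL+S^2)^{-1}(g+q)\rangle-\langle g,\cT g\rangle\\
&=2\langle\tilde g,\tilde q\rangle+\langle\tilde q,Y\tilde q\rangle-\langle\tilde g+Y\tilde q,(I+Y)^{-1}(\tilde g+Y\tilde q)\rangle.
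\end{align*}
This proves \eqref{eq:rem}.

\emph{Step 5: conclusion.} By \eqref{eq:null}, $\zeta_i$ has mean zero and is uncorrelated with $\zeta_j$ and $r_j$ for $j\ne i$. So $\Cov(\zeta+r)-\Cov(r)$ is diagonal, with entries $\E\{\zeta_i(\zeta_i+2r_i)\}$. The coefficient of $z_i$ in $\zeta_i+2r_i$ is $1-\alpha_i$. Moreover, $\zeta_iz_i=(1-p_i)z_i$ and $\E\{(1-z_i)\alpha_i\}=0$. By \eqref{eq:null} and \eqref{eq:mom}, the $i$th entry is therefore
\[
(1-p_i)\E\{z_i(1-\alpha_i)\}=D_i-\E[\{p_i(\xi)-p_i\}\alpha_i]=D_i\{1+O(\eta)\}.
\]
With $\Lambda=D^{-1}+A$, Step 1 shows that the left side of \eqref{eq:decomp} has covariance $D\Lambda\Sigma\Lambda D-DAD$. Together with \eqref{eq:rem}, this gives $\Lambda\Sigma\Lambda=\Lambda+E$, where $E$ is real and $-C\eta D^{-1}\preceq E\preceq C\eta D^{-1}$. Hence
\[
P=\Lambda(\Lambda+E)^{-1}\Lambda=\Lambda-E+E(\Lambda+E)^{-1}E.
\]
Since $\Lambda+E\succeq D^{-1}/2$, the last term lies between $0$ and $C\eta^2D^{-1}$. The lemma follows.
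\end{proof}

\subsection{Proof of Theorem \ref{thm:ising}}

For small $c$ we have $\delta\le1$, so $\|W\|\le\max_i(A^2)_{ii}\le\delta\|A\|\le\|A\|$. Put $\rho_0=1+4\|A\|$, $L=\lceil\log_{3/2}(8\rho_0)\rceil$ and $\kappa=1/(8L)$. For $0\le\ell\le L$, define
\[
\delta_\ell=2\delta(1+\kappa)^\ell\le3\delta,\qquad\rho_\ell=\rho_0\{(1+\kappa)^2/2\}^\ell\le\rho_0(2/3)^\ell.
\]
By choosing $c$ small, we make every $\delta_\ell/\kappa$ smaller than any required universal constant.

Let $\ell_*\le L$ be the first index with $\rho_{\ell_*}\le1/8$. Lemma \ref{lem:base} gives $\Delta(\delta_{\ell_*},\rho_{\ell_*})\le1/2$. Suppose that $\ell<\ell_*$ and $\Delta(\delta_{\ell+1},\rho_{\ell+1})\le1/2$. Lemma \ref{lem:smooth} gives $\Delta(\delta_\ell,\rho_\ell/2)\le\eps_0$. Since $\rho_\ell>1/8$, Lemma \ref{lem:cond} then gives $\Delta(\delta_\ell,\rho_\ell)\le1/2$. Descending to $\ell=0$ yields $\Delta(2A)\le1/2$. Lemma \ref{lem:smooth} with $\kappa=1$ now gives $\Delta(A)\le C\delta$, which is the first claim.

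The second claim follows from the spectral independence argument of Anari, Liu and Oveis Gharan (2020), in the form given by Chen and Eldan (2022). Every conditional law has $\Sigma\preceq(1+\eta)D$ with $\eta=C\delta\le1/2$. Hence $\sum_i\Cov(\phi,z_i)^2/D_i\le(1+\eta)\Var(\phi)$. With $k$ free coordinates, this is equivalent to
\[
(k-1-\eta)\Var(\phi)\le\sum_i\E\Var(\phi\mid z_i).
\]
Induction on $k$ gives the claim with the constant $\prod_{j<d}(1-\eta/j)^{-1}\le(ed)^{2\eta}$.\qed

\section{Properties above the critical threshold}\label{app:above}

\subsection{Lemmas}

Assume Condition \ref{cond}. Replacing $z$ by $1-z$ leaves $M$ unchanged, so we may take $n\le N/2$. For $0\le\beta\le6K/a$, choose a $K\times N$ matrix $B$ with $B^\top B=\beta H/\sigma^2$. Then $\beta M(z)=|Bz|^2$. The columns $b_i$ satisfy $|b_i|^2\le\delta$, where
\begin{equation}\label{eq:delta}
\delta=\frac{\beta h}{\sigma^2}\le\frac{6}{C_0\log(e/h)},\qquad\|B\|^2=\frac{\delta}{h},\qquad\beta K\le N\sigma^2\delta\le\delta n.
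\end{equation}

\begin{lemma}\label{lem:slice}
The following statements hold for $0\le\beta\le6K/a$.
\begin{enumerate}[label=(\roman*),itemsep=0ex]
\item Under any law proportional to $\mu_\beta(z)e^{\theta^\top z}$, we have $\Var\{(r+B^\top y)^\top z\}\le|y|^2+2|r|^2$ for all vectors $r$ and $y$.
\item Under $\mu_\beta$, we have $\E|Bz|^2\le3K$.
\item The Markov chain in (S3) has spectral gap at least $cN^{-5/4}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:acc}
Let $p(\beta)$ be the probability that (S4) gives an output when $z\sim\mu_\beta$. Some $\beta$ on the grid in (S1) satisfies $p(\beta)\ge cN^{-5/4}$.
\end{lemma}

\subsection{Proofs of the lemmas}

\begin{proof}[Proof of Lemma \ref{lem:slice}]
We remove the size constraint by using two copies. Identify selections with sets. Draw $z$ and $z'$ independently from the law in (i), and let $d=d(z,z')=|z\setminus z'|$. Match $z\setminus z'$ with $z'\setminus z$ uniformly at random. Let $\mathcal F$ record $z+z'$ and the unordered pairs $\{i_k,j_k\}$, labeled so that $i_k<j_k$. Given $\mathcal F$,
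\[
z-z'=\sum_{k=1}^d(2x_k-1)(e_{i_k}-e_{j_k}),\qquad x\in\{0,1\}^d,
\]
and every $x$ is possible. By the parallelogram identity, the conditional law of $x$ is proportional to $\exp\{-|B'(x-\frac12\mathbf 1)|^2/2\}$, where $B'$ has columns $\sqrt2(b_{i_k}-b_{j_k})$. This law is invariant under $x\mapsto\mathbf 1-x$. It has the form \eqref{eq:ising} with diagonal at most $8\delta$ and norm at most $4\delta/h$. By \eqref{eq:delta}, Theorem \ref{thm:ising} applies when $C_0$ is large. It gives
\[
\Cov(x\mid\mathcal F)\preceq\{B'^\top B'+4(1-C\delta)I\}^{-1},\qquad C\delta\le1/2,
\]
and its variance inequality holds with constant at most $(eN)^{1/4}$.

First, let $u=r+B^\top y$ and $r'_k=r_{i_k}-r_{j_k}$. By \eqref{eq:dual},
\begin{equation}\label{eq:pair}
\frac12\E[\{u^\top(z-z')\}^2\mid\mathcal F]\le|y|^2+\frac{|r'|^2}{2(1-C\delta)}\le|y|^2+2|r|^2.
\end{equation}
Taking expectations proves (i).

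Second, let $e^{-U}$ be the density of $\xi=G+Bz_0$, where $G$ is standard Gaussian and $z_0$ is independent of $G$ and uniform on $\Omega$. Then $\E\xi=0$ and $\nabla U(0)=-\E_{\mu_\beta}(Bz)$. Part (i) gives $0\preceq\nabla^2U\preceq I$. Convexity and integration by parts give the inequality of Fradelizi (1997): for every $y$,
\[
U(0)\le\E U(\xi)\le U(y)+\E\{\nabla U(\xi)^\top(\xi-y)\}=U(y)+K.
\]
At $y=-\nabla U(0)$ we have $U(y)\le U(0)-|\nabla U(0)|^2/2$. So $|\E_{\mu_\beta}(Bz)|^2\le2K$. Since $\Cov(Bz)\preceq I$, this proves (ii).

Third, write $\mu=\mu_\beta$. Jensen's inequality and \eqref{eq:delta} give $\mu(z')\le e^{\beta K/2}/|\Omega|\le e^{n/16}/|\Omega|$. For fixed $z$ and uniform $z'$, the count $d$ is hypergeometric with mean at least $n/2$. By Hoeffding's inequality, it is at most $n/4$ with probability at most $e^{-n/8}$. Therefore
\begin{equation}\label{eq:far}
\sum_{z'}\frac{\mu(z')}{\max\{1,d(z,z')\}}\le\frac Cn\qquad(z\in\Omega).
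\end{equation}
For any function $\phi$, the difference $\phi(z)-\phi(z')$ has mean zero given $\mathcal F$. Apply the variance inequality to it, and let $z^{ij}$ denote $z$ with coordinates $i$ and $j$ exchanged. A given pair is matched with probability $1/d$. By the symmetry between $z$ and $z'$,
\[
\Var(\phi)\le CN^{1/4}\sum_{z,z'}\ \sum_{i\in z\setminus z',\,j\in z'\setminus z}\frac{\min\{\mu(z)\mu(z'),\mu(z^{ij})\mu(z'^{ij})\}}{d(z,z')}\{\phi(z^{ij})-\phi(z)\}^2.
\]
The minimum is at most $\min\{\mu(z),\mu(z^{ij})\}\{\mu(z')+\mu(z'^{ij})\}$, and $d(z,z'^{ij})=d(z,z')-1$. Summing over $z'$ with \eqref{eq:far} gives
\[
\Var(\phi)\le\frac{CN^{1/4}}n\sum_z\sum_{i\in z,\,j\notin z}\min\{\mu(z),\mu(z^{ij})\}\{\phi(z^{ij})-\phi(z)\}^2.
\]
The double sum is $4n(N-n)$ times the Dirichlet form of the chain. This proves (iii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:acc}]
If $\mu_0(\cA)\ge1/2$, take $\beta=0$. Otherwise, Lemma \ref{lem:slice}(ii) and Markov's inequality give $\mu_{6K/a}(\cA)\ge1/2$. So $\mu_{\beta'}(\cA)=1/2$ for some $\beta'\le6K/a$. From $z\in\cA$, the chain leaves $\cA$ in one step with probability at most $\exp[-\beta'\{a-M(z)\}/2]$. The Dirichlet form of the indicator of $\cA$ is thus at most $p(\beta')$, while its variance is $1/4$. Lemma \ref{lem:slice}(iii) gives $p(\beta')\ge cN^{-5/4}$.

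Now $p(\beta)=|\cA|e^{-\beta a/2}/\sum_{z\in\Omega}e^{-\beta M(z)/2}$. Its logarithm has derivative $(\E_{\mu_\beta}M-a)/2\le K/2$, because $\E_{\mu_\beta}M$ is nonincreasing in $\beta$. Rounding $\beta'$ down to the grid loses at most a factor $e^{1/2}$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[\bf Proof of Theorem \ref{thm:alg}]
Lemma \ref{lem:acc} shows that $\cA\ne\emptyset$. The chain in (S3) is lazy and reversible. By the spectral decomposition, its $t$-step probability of moving from $z_0$ to $z$ differs from $\mu_\beta(z)$ by a relative error of at most $\exp(-ctN^{-5/4})\{\mu_\beta(z_0)\mu_\beta(z)\}^{-1/2}$. If $M(z_0)\le2K$ and $z\in\cA$, then both $\mu_\beta(z_0)$ and $\mu_\beta(z)$ are at least $e^{-4N}$. The error is thus at most $\eps/3$ for the stated $t$.

Given $\beta$, one round outputs each $z\in\cA$ with probability within factors $1\pm\eps/3$ of $p(\beta)/|\cA|$. Averaging over $\beta$ and conditioning on an output proves the probability bounds. By \eqref{eq:delta}, the grid has at most $N$ points. So the expected number of rounds is $O(N^{9/4})$ by Lemma \ref{lem:acc}. In each round, (S2) needs at most two draws on average.
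\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:stat}]
With equal groups, $\mu_\beta$ is invariant under $z\mapsto1-z$. So each $z_i$ has mean $1/2$, and $\hat\tau$ is unbiased. By Lemma \ref{lem:slice}(i), $u^\top z$ has variance at most $2|u|^2\le8V$ under every tilt. Hence $\mu_\beta(|u^\top z|>xV^{1/2})\le2e^{-x^2/16}$. The uniform distribution on $\cA$ is at most $\mu_\beta/p(\beta)$ pointwise, and Lemma \ref{lem:acc} gives (i).

For (ii), we refine \eqref{eq:pair}. Each unit belongs to exactly one of $z$ and $z'$ with probability $1/2$. Let $s_1$ and $s_2$ be the sums of $r_i$ over $z\setminus z'$ and $z'\setminus z$. Averaging over the matching gives
\[
\E|r'|^2=\frac{|r|^2}2-\E\frac{2s_1s_2}{\max(1,d)}\le\frac{|r|^2}2+\E\frac{\{r^\top(z-z')\}^2}{2\max(1,d)}\le\Big(\frac12+\frac CN\Big)|r|^2,
\]
where the last step uses \eqref{eq:pair} and \eqref{eq:far}. Thus $\Var(u^\top z)\le(1+C\delta+C/N)(|y|^2+\sigma^2|r|^2)$ whenever $u=r+B^\top y$. Choosing $B^\top y=\beta Hu/(1+\beta)$ proves (ii).
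\end{proof}

\section{Properties below the critical threshold}\label{app:below}

\subsection{A lemma on one stratum}

Fix $\eps=\gamma/4$, and let $m$ be a large odd integer. Let $k$ be the smallest odd integer with $k\ge m^{(1-\eps)/2}$. Put
\[
\lambda=\frac{\pi^2}{\eps\log m},\qquad\omega=\frac{k^2}m\in[m^{-\eps},2m^{-\eps}].
\]
Let $b(y)$ be the probability that a sum of $m$ independent fair signs equals the odd integer $y$. Define
\[
F(x)=\sum_yb(y)e^{-\lambda(y-x)^2/2},\qquad q_x(y)=b(y)e^{-\lambda(y-x)^2/2}/F(x).
\]
Let $\Phi(x)$ be the even function $F(x)F(kx)$ divided by its maximum, and let $\mathcal I=\{x:1/2<|x|<3/2\}$.

\begin{lemma}\label{lem:stratum}
For all sufficiently large odd $m$,
\begin{enumerate}[label=(\roman*),itemsep=0ex]
\item $\Phi(x)\le e^{-0.3\omega}$ for $x\notin\mathcal I$;
\item $\min\{\lambda(y-x)^2,9\}$ has mean at least $0.9$ under $q_x$ whenever $|x|\le2k$.
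\end{enumerate}
\end{lemma}

\subsection{Proof of the lemma}

The ratios $b(y+2)/b(y)=(m-y)/(m+y+2)$ show that $b$ decreases in $|y|$ and that $b(y)/b(1)\ge1-y^2/(2m)$. They also give $b(y)/b(1)=\exp[-\{1+o(1)\}(y^2-1)/(2m)]$ uniformly for $|y|\le3k$. We have $\lambda\to0$, $\omega\to0$ and $\lambda k^2\to\infty$ as $m\to\infty$. So under $q_x$, the variable $\sqrt\lambda(y-x)$ converges weakly to a standard Gaussian, uniformly over $|x|\le2k$. This proves (ii).

For (i), Poisson summation gives
\[
\Theta(x):=\sum_{y\text{ odd}}e^{-\lambda(y-x)^2/2}=\Big(\frac\pi{2\lambda}\Big)^{1/2}\Big\{1+2\sum_{j\ge1}(-1)^jm^{-\eps j^2/2}\cos(\pi jx)\Big\}.
\]
Let $F_0=F/\{b(1)\Theta(1)\}$, so that $F_0\le\Theta/\Theta(1)\le1$. For odd integers $x$, the lower bound on $b$ gives $F_0(x)\ge1-(x^2+C/\lambda)/(2m)$. Hence $F_0(1)F_0(k)\ge e^{-0.6\omega}$.

If $|x|\le1/2$, the series gives $F_0(x)\le1-m^{-\eps/2}\le e^{-0.9\omega}$. If $|x|\ge3/2$, split the sum defining $F(kx)$ at $|y|=1.4k$. This gives
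\[
F_0(kx)\le e^{-0.95\omega}+3ke^{-\lambda k^2/200}\le e^{-0.9\omega}.
\]
In both cases $\Phi(x)\le e^{-0.3\omega}$.\qed

\subsection{Proof of Theorem \ref{thm:hard}}

\emph{The population.} Given a list of quadruples from $\{1,\ldots,r\}$, it is NP-complete to decide whether some vector of $r$ signs sums to zero on every quadruple. This is positive 2-in-4 satisfiability (Schaefer 1978). Let $U_0\subset\R^r$ be the space of real vectors that sum to zero on every quadruple. If $\theta\in U_0$ has all its coordinates in $\mathcal I$, then its signs solve the instance, because three coordinates of one sign cannot be canceled by a fourth.

Take $L\ge r^3$ large, and form $J=4rL$ strata. For each $v\le r$ and each multiplier $g\in\{1,-1,k,-k\}$, there are $L$ strata of type $(v,g)$. Every stratum has $m$ units, so $N=Jm$. Here $m$ is an odd integer nearest to $J^{(1-\gamma)/\gamma}$ in a polynomial regime, and nearest to $1/\alpha$ in a proportional regime. In both cases Lemma \ref{lem:stratum} applies, $\lambda\le1$, and $m^\eps\le J^{1/4}$. Thus $\omega L\ge L^{2/3}/2$. Below, limits are taken as $L\to\infty$ and are uniform over instances with $r^3\le L$.

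Map each $\theta\in U_0$ to the vector $x\in\R^J$ that equals $g\theta_v$ on strata of type $(v,g)$. Let $U$ be the image, which is orthogonal to $\mathbf 1$. Take as covariates a rational basis of the orthogonal complement of $U$ and $\mathbf 1$, with all units of a stratum sharing the same values. Then $K=J-1-\dim U$ and $h\le1/m$. The population belongs to the regime and can be built in time polynomial in $L$ and the size of the instance.

Let $y_j$ be the number of treated units minus the number of controls in stratum $j$. Equal group sizes mean that $\sum_jy_j=0$, and then
\[
M=\frac{N-1}{Nm}\dist(y,U)^2.
\]
Choose $\beta=\lambda mN/(N-1)$, so that $\beta M=\lambda\dist(y,U)^2$. Let $\hat x$ be the projection of $y$ on $U$, and let $\hat\theta\in U_0$ correspond to $\hat x$. Call an assignment \emph{revealing} if the signs of $\hat\theta$ solve the instance, all $|\hat\theta_v|\ge1/4$, and $M\ge\gamma a_*/400$. Suppose that the instance has a solution. We show that $\mu_\beta$ gives the revealing assignments probability $1-o(1)$.

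\emph{An auxiliary distribution.} Drop the size constraint, and give $(x,y)$ with $x\in U$ the joint density proportional to $e^{-\lambda|y-x|^2/2}\prod_jb(y_j)$. Conditionally on $\sum_jy_j=0$, the vector $y$ has the same law as under $\mu_\beta$. Given $x$, the $y_j$ are independent with laws $q_{x_j}$. The sum of $y_j$ over strata with $g>0$ and the sum of $-y_j$ over strata with $g<0$ are then independent and identically distributed, with at most $N$ possible values. So $\Pr(\sum_jy_j=0)\ge1/N$. It therefore suffices to show that each requirement fails with probability $o(1/N)$ under the joint law.

The marginal density of $\theta$ on $U_0$ is proportional to $\prod_v\Phi(\theta_v)^{2L}$. Multiplying a solution by a maximizer of $\Phi$ gives a point of $U_0$ where this product equals $1$. Since $|(\log F)'(x)|\le\lambda(|x|+m)$, the function $\log\Phi$ is $m^2$-Lipschitz on $[-2,2]$. Hence $\prod_v\Phi(\theta_v)\ge e^{-0.1\omega}$ within distance $1/(rm^3)$ of that point. The normalizing integral is thus at least $(rm)^{-Cr}e^{-0.2\omega L}$.

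For an upper bound, $\prod_vF(\theta_v)$ is a mixture of functions $e^{-\lambda|\theta-y'|^2/2}$, each with integral at most $(2\pi/\lambda)^{r/2}$ over $U_0$. Since $\Phi\le C\sqrt mF$, we get $\int_{U_0}\prod_v\Phi(\theta_v)\,d\theta\le m^{Cr}$. By Lemma \ref{lem:stratum}(i),
\[
\Pr(\theta_v\notin\mathcal I\text{ for some }v)\le(rm)^{Cr}e^{-0.3\omega(2L-1)+0.2\omega L}=o(1/N).
\]
Given $y$, the variable $\lambda|x-\hat x|^2$ is chi-square with at most $r$ degrees of freedom. So it exceeds $L/10$ with probability $o(1/N)$. When all $\theta_v\in\mathcal I$, Lemma \ref{lem:stratum}(ii) and Hoeffding's inequality give $\lambda|y-x|^2\ge0.8J$ with probability $1-o(1/N)$.

Suppose that none of these three exceptional events occurs. Since $|x-\hat x|^2=2L(1+k^2)|\theta-\hat\theta|^2$, we have $|\theta-\hat\theta|\le1/4$. So $\hat\theta$ has the signs of $\theta$, and all $|\hat\theta_v|\ge1/4$. Also $\dist(y,U)^2=|y-x|^2-|x-\hat x|^2\ge0.7J/\lambda$, which gives
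\[
\frac{N-1}{Nm}\dist(y,U)^2\ge\frac{\eps K\log(em)}{20m}\ge\frac{\gamma a_*}{400}.
\]
This proves the claim about $\mu_\beta$.

\emph{Passing to a fixed threshold.} In the definition of $\mu_\beta$, round $M$ up to a multiple of $1/m$. This changes each probability by a factor of at most $e$. The rounded distribution is a mixture of the uniform distributions on $\{M\le a\}$, over multiples $a$ of $1/m$. Hence, for some such $a\le N$, rerandomization with threshold $a$ gives a revealing assignment with probability $1-o(1)$. This threshold satisfies $a\ge\gamma a_*/400$, because it accepts a revealing assignment.

\emph{Part (i).} Let $L$ be the larger of $r^3$ and a large constant depending on the regime. Run the supposed sampler, with its polynomial time limit, at every multiple of $1/m$ in $[0,N]$. For each output, check whether the signs of $\hat\theta$ solve the instance. A solvable instance is accepted with probability at least $1/3$, and an unsolvable instance is never accepted. Therefore $\mathrm{NP}=\mathrm{RP}$.

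\emph{Part (ii).} Take $r=1$ with no quadruples, and use the threshold found above. Set $Y_i(1)=Y_i(0)=g/k$ in strata with multiplier $g$. Then $\tau=0$, $0<V\le4/(N-1)$, and $\hat\tau=\hat\theta(1+k^2)/(mk)$. For a revealing assignment,
\[
|\hat\tau|\ge\frac{k}{4m}\ge\frac{J^{3/8}}{4\sqrt N}.
\]
The right side exceeds $K^{1/3}V^{1/2}$ for large $L$. In a proportional regime, $k/(4m)$ is a positive constant.\qed

\end{document}
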